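\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[authoryear,round]{natbib}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CRSC}{\texttt{CRSC}}
\newcommand{\cost}{\mathrm{cost}}

\title{Constrained Hierarchical Clustering by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical clustering arranges data in a tree of nested groups, and prior
knowledge about this tree can be expressed through \emph{triplet constraints}.
\citet{CNC} showed that recursive sparsest cut, adapted to obey $k$ such
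constraints and run with an $\alpha_n$-approximate cut oracle, is an
$O(k\alpha_n)$-approximation for Dasgupta's objective. We give a short,
self-contained proof of their theorem, with the explicit ratio
$8(k+1)\alpha_n$. The original proof splits the optimal cost into levels,
rescales the levels, and distributes every cut over a range of them. We replace
all of this by one rule: once its cluster is small enough, an edge pays a fixed
price for each point it loses. The constraints enter the cost analysis only
through the fact that $k$ edges can join at most $k+1$ connected components. We
also show that the ratio is tight for this algorithm up to a constant factor.
\end{abstract}

\section{Introduction}

A hierarchical clustering (HC) describes a dataset at every scale at once, by
splitting it repeatedly until only single points remain. Since \citet{Dasgupta}
proposed a cost function for such hierarchies, it has been possible to ask how
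far the output of a given heuristic is from the best one. In applications such
as taxonomy, part of the answer is often known in advance. A convenient way to
record this knowledge is a \emph{triplet constraint} $ab|c$, which asks for a
cluster containing $a$ and $b$ but not $c$ \citep{Aho,VD}.

\citet{CNC} brought these two threads together. Their \emph{Constrained
Recursive Sparsest Cut} algorithm (\CRSC) splits each cluster along an
approximately sparsest cut among those that the constraints allow. Their main
theorem says that $k$ constraints worsen the approximation guarantee by a factor
of only $O(k)$. Its proof compares the algorithm with the optimum indirectly,
through a family of partitions indexed by a size parameter. Can the two trees be
compared directly, one edge at a time? We show that they can, and that most of
the proof then disappears.

\paragraph{Background on the Objective.}
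The input is a graph $G=(V,E,w)$ on $n$ points with similarities $w_e\ge0$. A
\emph{tree} is a rooted binary tree with leaf set $V$, and its \emph{clusters}
are the leaf sets of its rooted subtrees. For a pair $e=\{u,v\}$, let
$T_e=T_{uv}$ be the smallest cluster of $T$ containing $u$ and $v$. We write
$w(F)$ for the weight of an edge set $F$, and $w(X,Y)$ for the weight of the
edges between $X$ and $Y$. The objective to be minimized is
\begin{equation}\label{eq:cost}
\cost(T)=\sum_{e\in E}w_e\,|T_e|=\sum_{A}|A|\cdot w(S_A,A\setminus S_A),
\end{equation}
where $A$ ranges over the non-singleton clusters of $T$ and $S_A$ is a child of
$A$. We call the term of $A$ the \emph{cost of splitting} $A$. A tree $T$
\emph{satisfies} $ab|c$ if $c\notin T_{ab}$, and a set of constraints is
\emph{feasible} if some tree satisfies all of them.

\paragraph{Our Results.}
\emph{i}) We reprove Theorem~1 of \citet{CNC}. Given $k$ feasible constraints,
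\CRSC\ satisfies all of them and costs at most $8(k+1)\alpha_n$ times as much as
any tree (Section~\ref{sec:main}). The proof uses nothing beyond the definitions
and the guarantee of the cut oracle.

\emph{ii}) The same argument handles balanced cuts in place of sparsest cuts. It
also gives nothing away asymptotically: \CRSC\ can be a factor $(k+1)\alpha_n/20$
worse than the best tree satisfying the constraints (Section~\ref{sec:var}).

\paragraph{What Becomes Simpler.}
The original proof rests on two facts and two lemmas. Fact~1 there writes the
optimal cost as a sum over levels, and Fact~2 rescales the levels by $6k$.
Lemma~1 bounds one split in terms of one level; since the parts of that level
may violate constraints, it discards the offending parts and estimates the mass
of the rest. Lemma~2 spreads each such bound over a window of levels and shows
that the clusters sharing a level are disjoint.

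Our proof has no sum over levels. Both facts and the window argument give way to
the observation that an edge cannot lose the same point twice. Nothing is
discarded either: we insert the constraints as edges and take connected
components, so that every part is a permitted cut by construction. What remains
is a single inequality, summed over the components.

\paragraph{Further related work and credits.}
Without constraints, \citet{Dasgupta} proved the ratio $O(\alpha_n\log n)$ for
recursive sparsest cut. \citet{CC} improved it to $8\alpha_n$ by the method of
levels, and \citet{CKMM} independently obtained $\frac{27}{4}\alpha_n$. The method
of levels is still in regular use \citep{Deng,KPW,TA}. We know of no earlier proof
of the constrained theorem other than the original one.

Several of our ingredients come from these papers. Summing the oracle's
guarantee over parts of at most half the size of the cluster is due to
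\citet[Section~2.1]{CC}. Charging edges in proportion to the smaller side of a
split, and bounding the total charge per edge, is the approach of
\citet[Lemma~4.2 of the arXiv version]{CKMM}. It is the closest precedent for our
accounting; they charge the edges of a balanced cut of the optimal tree and
bound the charges by induction. A telescoping sum along the clusters containing
an edge also appears, level by level, in \citet[Section~2.2]{CC}. From
\citet{CNC} we take the scale $|A|/\Theta(k)$ and the observation that very small
clusters are harmless. They also mention merging parts, although their proof of
the theorem discards parts instead. The feasibility argument goes back to
\citet{Aho}. Our contribution is the payment rule that makes the per-edge bound
immediate, together with the treatment of constraints as extra edges.

\section{Constrained Sparsest Cut by Double Counting}
\label{sec:main}

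We first recall the algorithm. A constraint $ab|c$ is \emph{active} in a set
$A\subseteq V$ if $a,b,c\in A$. A cut of $A$ into two nonempty sides is
\emph{legal} if it keeps $a$ and $b$ together for every active constraint $ab|c$.
Equivalently, it is a cut of the \emph{supergraph} obtained from $G[A]$ by
contracting all these pairs. The \emph{sparsity} of a cut $(S,A\setminus S)$ is
\[
\frac{w(S,A\setminus S)}{|S|\cdot|A\setminus S|}.
\]
Sizes count data points, as in the analysis of \citet{CNC};
Remark~\ref{rem:super} covers an oracle that counts supernodes instead. The
oracle's ratio is at most $\alpha_n\ge1$ on every call.

\begin{algorithm}[ht]
\caption{$\CRSC(A)$, started at $A=V$ \citep{CNC}}
\begin{algorithmic}[1]
\STATE If $|A|=1$, return a leaf.
\STATE Ask the oracle for a legal cut $(S,A\setminus S)$ whose sparsity is at most
$\alpha_n$ times that of every legal cut of $A$.
\STATE Return the tree whose two subtrees are $\CRSC(S)$ and $\CRSC(A\setminus S)$.
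\end{algorithmic}
\end{algorithm}

\paragraph{Analysis of the Algorithm.}
We prove the guarantee in the following explicit form. Taking $T^*$ to be optimal,
with or without the constraints, gives the ratio $O(k\alpha_n)$ for all $k\ge1$.

\begin{theorem}\label{thm:main}
For every weighted graph and every feasible set of $k\ge0$ triplet constraints,
\CRSC\ returns a tree $T$ that satisfies all the constraints, and for every tree
$T^*$,
\[
\cost(T)\le 8(k+1)\,\alpha_n\cdot\cost(T^*).
\]
\end{theorem}

\paragraph{Notation.}
Give each edge the \emph{length} $\ell_e=2(k+1)|T^*_e|$. Let $A$ be a cluster of
$T$ and let $e$ be an edge with both ends in $A$. We call $e$ \emph{long} in $A$ if
$\ell_e\ge|A|$, and \emph{short} otherwise. When $A$ is split, $e$ \emph{loses}
some points: all of $A$ if $e$ is cut, and otherwise the side that does not
contain $e$.

\paragraph{Overview of the Proof.}
The edges pay for the tree $T$ according to the following rule.
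\begin{quote}
\emph{At each split, every long edge $e$ pays $4\alpha_n w_e$ for each point it loses.}
\end{quote}
We count the payments twice. Edge by edge, they are at most the claimed bound.
Split by split, they are at least $\cost(T)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Feasibility.} Let $T^\circ$ satisfy all the constraints, and let $|A|\ge2$.
The children of the smallest cluster $C\supseteq A$ of $T^\circ$ cut $A$ into two
nonempty sides. This cut is legal, since separating $a$ from $b$ for an active
$ab|c$ would give $c\in C=T^\circ_{ab}$. Hence \CRSC\ never gets stuck. It
separates $a$ from $b$ only in a cluster where $ab|c$ is not active, so
$c\notin T_{ab}$.

\medskip\noindent
\emph{Counting by edges.} The first cluster in which $e$ is long has at most
$\ell_e$ points. The edge pays only for points of that cluster, and it loses no
point twice. So the payments total at most
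$\sum_e4\alpha_nw_e\ell_e=8(k+1)\alpha_n\cost(T^*)$.

\medskip\noindent
\emph{Counting by splits.} Let $A$ be split into $S$ and $A\setminus S$, where
$r=|A|$ and $s=|S|\le r/2$. By \eqref{eq:cost}, it suffices to show that this split
collects at least $r\cdot w(S,A\setminus S)$. If $A$ has no short edge, the cut
edges alone pay this much, as each loses $r$ points.

Otherwise put $t=r/(2k+2)$. An edge in $A$ is short exactly when $|T^*_e|<t$; in
particular $t>2$. The maximal clusters of $T^*$ with fewer than $t$ points
partition $V$, and every short edge lies inside one of them. So in the graph on
$A$ formed by the short edges, every component has fewer than $t$ points.

Add to this graph an edge $ab$ for each active constraint $ab|c$, and call the
resulting components \emph{pieces}. We added at most $k$ edges, so each piece $P$
is a union of at most $k+1$ old components, and $|P|\le(k+1)t=r/2$. By
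construction, the cut $(P,A\setminus P)$ is legal and only long edges cross it.
The oracle's guarantee therefore gives
\begin{equation}\label{eq:piece}
|P|\cdot w(S,A\setminus S)\;\le\;\alpha_n\,\frac{s(r-s)}{r-|P|}\;w(P,A\setminus P)
\;\le\;2\alpha_ns\cdot w(P,A\setminus P).
\end{equation}
Let $L$ be the set of long edges in $A$, and sum \eqref{eq:piece} over the pieces.
Their sizes add up to $r$ and each edge leaves at most two of them, so
\[
r\cdot w(S,A\setminus S)\le4\alpha_ns\cdot w(L).
\]
Every edge of $L$ loses at least $s$ points, so the split collects at least the
right-hand side.
\end{proof}

\begin{remark}[Counting supernodes]\label{rem:super}
One may instead run a uniform sparsest cut algorithm on the supergraph, such as
the $O(\sqrt{\log n})$-approximation of \citet{ARV}, with each supernode counted
as one vertex. Only the constant changes. If $X$ is a union of $\|X\|$ supernodes,
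then $|X|-k\le\|X\|\le|X|$. When $A$ has a short edge, $t>2$ gives $k<r/4$, so
$\|A\|\ge3r/4$ and $\|A\setminus P\|\ge r/4$ for every piece $P$. Since
$\|S\|\cdot\|A\setminus S\|\le sr$, inequality \eqref{eq:piece} becomes
\[
\|P\|\cdot w(S,A\setminus S)\le4\alpha_ns\cdot w(P,A\setminus P).
\]
Summing gives $r\cdot w(S,A\setminus S)\le\frac{32}{3}\alpha_ns\cdot w(L)$. A price
of $11\alpha_nw_e$ per point thus suffices, and the ratio is at most
$22(k+1)\alpha_n$.
\end{remark}

\section{Balanced Cuts and Tightness}
\label{sec:var}

This section contains two complements to Theorem~\ref{thm:main}. Neither is
needed for its proof.

\paragraph{Recursive Balanced Cut.}
\citet{CNC} also consider the algorithm that uses balanced cuts. Call a cut of $A$
\emph{$\beta$-balanced} if both sides have at least $\beta|A|$ points, and fix
$0<\beta\le1/3$. Suppose that whenever $A$ has a legal $\frac13$-balanced cut, the
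oracle returns a legal $\beta$-balanced cut whose weight is at most $\alpha_n$
times that of the lightest legal $\frac13$-balanced cut. When $A$ has none, the
oracle may return any legal cut.

\begin{proposition}
With this oracle and $k$ feasible constraints, the output $T$ satisfies all the
constraints, and $\cost(T)\le\frac{2(k+1)\alpha_n}{\beta}\cost(T^*)$ for every tree
$T^*$.
\end{proposition}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with the price $(\alpha_n/\beta)w_e$ per
point, up to the construction of the pieces. Collect pieces in decreasing order
of size until their union has at least $r/3$ points. The union has at most $2r/3$
points, because either it is a single piece or all pieces are smaller than $r/3$.
It therefore defines a legal $\frac13$-balanced cut of weight at most $w(L)$. Hence
$s\ge\beta r$ and $w(S,A\setminus S)\le\alpha_nw(L)$. The split costs at most
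$(\alpha_n/\beta)\,s\cdot w(L)$, which the long edges pay.
\end{proof}

\paragraph{A Matching Lower Bound.}
The product of $k$ and $\alpha_n$ cannot be avoided by any analysis of \CRSC\ that
uses only the oracle's approximation ratio. The reason is that the algorithm has
no incentive to make a cut whose only merit is that it releases constraints.

\begin{proposition}
For all $k\ge1$ and $\alpha\ge1$, there are an instance with $k$ feasible
constraints and a run of \CRSC\ with an $\alpha$-approximate oracle whose cost is
at least $(k+1)\alpha/20$ times that of a tree satisfying all the constraints.
\end{proposition}

\begin{proof}
Take \emph{hubs} $a_0,\dots,a_k$, a point $c$, and the constraints $a_0a_i|c$ for
$1\le i\le k$. Join $c$ to $a_0$ by an edge of weight $2/\alpha$. To each hub $a_i$
attach $m=\lceil\alpha\rceil$ paths $a_i,x,y$ on new points, with weight $2/\alpha$
on $a_ix$ and weight $1$ on $xy$. Call $y$ the \emph{tip} of its path. There are
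$N=(k+1)m$ paths and $n=2N+k+2\le4N$ points.

Let $A$ be $V$ with some of the tips removed. All constraints are active in $A$, so
every legal cut has a side $U$ containing no hub. We have
$w(U,A\setminus U)\ge|U|/\alpha$. Indeed, $c\in U$ contributes $2/\alpha$, a path
with $x\in U$ contributes at least $2/\alpha$ for at most two points, and a path
with only its tip in $U$ contributes $1$. Every legal cut thus has sparsity at
least $1/(\alpha(|A|-1))$, while cutting off a tip is legal and has sparsity
$1/(|A|-1)$. So the oracle may cut off the $N$ tips one at a time. Each of these
splits costs at least $N$, for a total of at least $N^2$.

A better tree first cuts off $c$, which satisfies every constraint and costs
$2n/\alpha\le8N$. It then separates the $k+1$ remaining components for free. Next
it detaches the pairs $\{x,y\}$ from their hubs, at a cost of at most
$(2m+1)\cdot2/\alpha\le10$ each, and finally it splits each pair at cost $2$. The
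total is at most $20N$, so the ratio is at least $N/20\ge(k+1)\alpha/20$.
\end{proof}

\section{Conclusion}

The $O(k\alpha_n)$ guarantee for constrained recursive sparsest cut follows from
counting one set of payments in two ways. The two factors have separate sources:
the oracle sets the price of a lost point, and the constraints determine how
early an edge must start paying. Since their product is tight for \CRSC, a better
dependence on $k$ will require a different rule for choosing cuts.

\end{document}
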